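# The sharp stability threshold for the doubly perturbed boundary Yamabe problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add an interior potential $a$ and a boundary potential $b\le 0$ to the scalar-flat boundary Yamabe equation. In every dimension $n\ge4$, a coercive equation of this type has a priori bounds that are stable under perturbation within this class if and only if
$$a<\frac{(n-2)(n^2-2n-2)}{4(n-1)^2(n+1)}\,|\pi|^2\quad\text{at every zero of } b,$$
where $\pi$ is the trace-free second fundamental form. No smallness, non-umbilicity or energy bound is assumed. Above the threshold we determine the largest possible blow-up rate. The upper bounds follow from one inequality, valid at the maximum point of every blowing-up sequence for potentials of arbitrary sign.

## 1. Introduction

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge4$ with nonempty boundary. Let $R_g$ be the scalar curvature, $\nu$ the outer normal, $h_g$ the averaged mean curvature, and $\pi$ the trace-free second fundamental form. Put $c_n=\frac{n-2}{4(n-1)}$ and $p_*=\frac n{n-2}$. For $a\in C^0(M)$, $b\in C^1(\partial M)$ and $1<p\le p_*$, consider
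$$
\begin{cases}-\Delta_gu+(c_nR_g+a)u=0,\quad u>0&\text{in }M,\\ \partial_\nu u+\left(\frac{n-2}2h_g+b\right)u=(n-2)u^p&\text{on }\partial M.\end{cases}\tag{1}
$$
Solutions belong to $W^{2,s}(M)$ for all finite $s$. We call $(a,b)$ *coercive* if
$$Q_{a,b}(u)=\int_M\big(|\nabla u|^2+(c_nR_g+a)u^2\big)+\int_{\partial M}\big(\tfrac{n-2}2h_g+b\big)u^2$$
is coercive on $H^1(M)$. The manifold has *positive type* if $(0,0)$ is coercive.

### Previous results

The following results concern $p=p_*$ and manifolds of positive type.

For $a=b=0$, Almaraz [1] proved compactness of the solution set when $n\ge7$ and $\pi$ vanishes nowhere. Kim, Musso and Wei [11] treated $n=4,5$, and $n=6$ with $\pi$ nowhere zero. Gong, Kim, Musso and Wei [8] proved compactness for general boundary when $n\le14$ and for umbilic boundary when $n\le21$, and showed that these ranges are sharp. The conformal ball is always excluded.

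On closed manifolds, stability under linear perturbations was studied by Druet [3]. For (1) with $a=0$, see [5, 7]. To my knowledge, the best results for two perturbations $a=\varepsilon_1\alpha$, $b=\varepsilon_2\beta$ and non-umbilic boundary are those of Ghimenti and Micheletti [6]. They assume that $n\ge7$ and that $\pi$ vanishes nowhere, and they prove:

* compactness for sufficiently small $\varepsilon_1,\varepsilon_2\ge0$, if $\beta<0$ and $\alpha<\frac{n-6}{4(n-1)(n-2)^2}|\pi|^2$ on $\partial M$;
* blow-up if $\beta>0$;
* blow-up if $\varepsilon_1=1$, $\beta<0$, $\alpha>0$, and $\alpha$ exceeds a larger, implicitly defined function at *every* boundary point.

For $n\ge5$ and $a=b=0$, Mukherjee and Sarkar [17] computed the exact quadratic coefficient of the reduced Escobar quotient of one bubble, using a method of [8]. In the notation below it is $-2\kappa_n/((n-3)(n-4))$. The value of that energy coefficient for $n\ge5$ is therefore theirs. We rederive it by a method that also covers $n=4$.

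### New results

Define
$$\kappa_n=\frac{(n-2)(n^2-2n-2)}{4(n-1)^2(n+1)},\qquad \Phi=a-\kappa_n|\pi|^2\ \text{ on }\partial M,\qquad \ell(\delta)=\begin{cases}\frac1{n-4},&n\ge5,\\ \log\frac1\delta,&n=4.\end{cases}$$
We consider sequences of data such that, for some $p_0>1$,
$$g_i\to g\text{ in }C^\infty,\quad a_i\to a\text{ in }C^0(M),\quad b_i\to b\text{ in }C^1(\partial M),\quad p_0\le p_i\le p_*.\tag{2}$$

**Theorem 1.** *Let $u_i$ solve (1) with data satisfying (2), and suppose $\max_Mu_i\to\infty$. Let $q_i$ be a maximum point of $u_i|_{\partial M}$, and put $\delta_i=u_i(q_i)^{1-p_i}$. Then $\delta_i\to0$, $p_i\to p_*$, and*
$$\liminf_{i\to\infty}\left(\Phi(q_i)+\frac{b_i(q_i)}{2\delta_i\ell(\delta_i)}\right)\ge0.\tag{3}$$

No assumption is made on signs, on the energy, or on the number of bubbles.

If $b\le0$, we call $(g,a,b)$ *stable* when every sequence of solutions with data satisfying (2) and $b_i\le0$ is bounded in $C^0(M)$.

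**Theorem 2.** *Let $b\le0$. The triple $(g,a,b)$ is stable if*
$$a(q)<\kappa_n|\pi(q)|^2\quad\text{for every }q\in\partial M\text{ with }b(q)=0.\tag{4}$$
*Conversely, if $(a,b)$ is coercive and (4) fails, then $(g,a,b)$ is not stable. The unbounded sequence can be chosen with $g_i=g$, $p_i=p_*$ and smooth $a_i,b_i$.*

For the problem of [6], this gives the following description.

**Corollary 3.** *Suppose that $\pi$ vanishes nowhere, that $\alpha,\beta$ are smooth, and that $\beta<0$. Put*
$$\varepsilon_*=\inf\{\kappa_n|\pi(q)|^2/\alpha(q):q\in\partial M,\ \alpha(q)>0\}\in(0,\infty],\qquad \mathcal L=[\varepsilon_*,\infty)\times\{0\}.$$
*Consider (1) with $p=p_*$ and $(a,b)=(\varepsilon_1\alpha,\varepsilon_2\beta)$, and let $0<\theta<1$.*

1. *For $(\varepsilon_1,\varepsilon_2)$ in any compact subset of $[0,\infty)^2\setminus\mathcal L$, all solutions are uniformly bounded in $C^{2,\theta}(M)$. If $(a,b)$ is coercive throughout that subset, they are also uniformly bounded away from zero.*
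2. *There is no uniform upper bound near any point of $\mathcal L$ at which $(a,b)$ is coercive.*

Theorem 1 of [6] is part 1 for $n\ge7$ in a small neighbourhood of the origin. For $n=7$ the constant in [6] is $1/600$, while $\kappa_7=55/384$. As $n\to\infty$ the former tends to $0$, while $\kappa_n\to1/4$. In the new dimensions, $\kappa_4=1/15$, $\kappa_5=13/128$ and $\kappa_6=22/175$.

**Theorem 4.** *Let $a,\beta$ be smooth, with $(a,0)$ coercive and $\beta$ nowhere zero. Suppose that $\beta\Phi<0$ at some point of $\partial M$. Consider (1) with $p=p_*$ and $b=\varepsilon\beta$.*

1. *For all small $\varepsilon>0$ there is a solution $u_\varepsilon$, and $\max_{\partial M}u_\varepsilon\to\infty$ as $\varepsilon\to0$.*
2. *Suppose $\beta<0$, and let $\mathcal M(\varepsilon)$ be the supremum of $\max_{\partial M}u$ over all solutions. For small $\varepsilon$, it lies between two positive multiples of $(\ell(\varepsilon)/\varepsilon)^{(n-2)/2}$. If $\beta\equiv-1$, then*
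$$\mathcal M(\varepsilon)=(1+o(1))\left(\frac{2\,\ell(\varepsilon)\max_{\partial M}\Phi}{\varepsilon}\right)^{\frac{n-2}2}.$$

We do not treat $n=3$. We also do not decide compactness for a single fixed equation when equality occurs in (4). That case includes the unperturbed equation with umbilic points, which is the subject of [8].

**Method.** The use of a corrected bubble, a linearized error estimate and a Pohozaev identity follows [1, 15]. Working up to a maximal radius of control is a standard device in the approach of Druet [3]. The construction of solutions uses the reduction of [6, 7], followed here by a saddle-point argument.

Unlike [1, 6], we never prove that all blow-up points are isolated and simple. We analyse only the highest bubble and use positivity to control the rest of the solution. The key observation is that a lower bubble carries at least a comparable amount of $\int_{\partial M} u^p$. A different single-bubble argument, for isolated singularities, appears in [13].

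## 2. Preliminaries

Write $y=(z,t)\in\mathbb R^n_+=\mathbb R^{n-1}\times[0,\infty)$ and $\langle y\rangle=1+|y|$. Let $B_R$ be the half-ball of radius $R$, with flat boundary $\Sigma_R$ and hemispherical boundary $S_R$. Put
$$D=|z|^2+(1+t)^2,\qquad U=D^{-\frac{n-2}2},\qquad \mathcal D=y\cdot\nabla+\tfrac{n-2}2,\qquad m=\int_{\partial\mathbb R^n_+}U^2<\infty .$$
For a coefficient $f$, write $f^\delta(y)=f(\delta y)$.

We use standard Hölder, $C^{1,\theta}$ and Schauder estimates for Robin problems, together with the following facts.

**(F1)** Positive solutions of a linear equation satisfy the Harnack inequality up to the boundary. The constant is uniform if the metric is controlled and the interior potential and Robin coefficient are bounded [9, Appendix A].

**(F2)** There is no positive harmonic function on $\mathbb R^n_+$ with $-\partial_tv=(n-2)v^p$ on the boundary if $1<p<p_*$ [10]. For $p=p_*$, all such functions are tangential translates of the dilates $\lambda^{(n-2)/2}U(\lambda\,\cdot)$ [12].

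**(F3)** Let $w$ be harmonic, with $\partial_tw+nD^{-1}w=0$ on $t=0$. If $w\in\dot H^1(\mathbb R^n_+)$, or if $w=O(\langle y\rangle^{-\theta})$ for some $\theta>0$, then $w$ is a linear combination of $Z_0=\mathcal DU$ and $Z_j=\partial_{z_j}U$, $1\le j<n$. See [1, §2] and [8, II, Lemma 2.1].

### Coordinates

We need a second-order version of Marques's conformal Fermi coordinates [16]. For $q\in\partial M$ there is a metric $g_q=\phi_q^{4/(n-2)}g$, depending smoothly on $q$, such that
$$\phi_q(q)=1,\quad d(\phi_q|_{\partial M})(q)=0,\quad h_{g_q}\equiv0,\quad \overline{\mathrm{Ric}}_{g_q}(q)=0,\quad \mathrm{Ric}_{g_q}(\nu,\nu)(q)=-|\pi(q)|^2 .$$
Bars refer to the boundary metric.

To construct it, first multiply $g$ by $e^{2f_0}$, where $f_0=0$ and $\partial_\nu f_0=-h_g$ on $\partial M$. Then multiply by $e^{2f}$, where in Fermi coordinates at $q$ the function $f$ is a radial cutoff times $S(z,z)+st^2$. The boundary stays minimal. At $q$, the tensor $\overline{\mathrm{Ric}}$ changes by $-2(n-3)S-2(\operatorname{tr}S)\bar g$, and $\mathrm{Ric}(\nu,\nu)$ changes by $-2(n-1)s-2\operatorname{tr}S$. This determines $S$ and $s$. The construction is uniform along smoothly convergent sequences of metrics.

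The Gauss equation gives $R_{g_q}(q)=-|\pi(q)|^2$. In Fermi coordinates $x=(z,t)\in B_{r_0}$ for $g_q$, put $\rho=\sqrt{\det g_q}$ and $A=\rho\, g_q^{-1}$. Then $A^{jn}=0$ for $j<n$, and $A^{nn}=\rho$. Escobar's expansion [4, §3] gives
$$\rho=1+O(|x|^3),\qquad A=I+A_1+A_2+O(|x|^3),\tag{5}$$
with smooth remainders. The matrices $A_1,A_2$ have only tangential entries:
$$A_1^{ij}=2t\pi_{ij},\qquad A_2^{ij}=\tfrac13\bar R_{ikjl}z_kz_l+2\pi_{ij;k}\,tz_k+(R_{injn}+3\pi_{ik}\pi_{kj})t^2 .$$
All tensors are evaluated at $q$. The coefficient of $t^2$ has trace $2|\pi|^2$.

Put $\tau=p_*-p$ and
$$V=\rho\,\big(c_nR_{g_q}+\phi_q^{-\frac4{n-2}}a\big),\qquad b_q=\phi_q^{-\frac2{n-2}}b,\qquad \Theta=(n-2)\phi_q^{-\tau}.$$
By conformal covariance, $\tilde u=u/\phi_q$ solves
$$-\operatorname{div}(A\nabla\tilde u)+V\tilde u=0\ \text{ in }B_{r_0},\qquad -\partial_t\tilde u+b_q\tilde u=\Theta\tilde u^p\ \text{ on }\Sigma_{r_0}.\tag{6}$$
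Note that $b_q(0)=b(q)$ and $V_0:=V(0)=a(q)-c_n|\pi(q)|^2$.

## 3. The corrector and the constant $\kappa_n$

As in [8, 11, 17], we split the corrector into a particular solution and a harmonic part. We give the latter by an explicit integral. With $\pi=\pi(q)$, define $\gamma=\gamma_0+\psi$, where
$$\gamma_0=\frac{n-2}2(t-1)\pi(z,z)D^{-n/2},\qquad \psi=\pi(z,z)\int_1^\infty\frac{\omega(\sigma)\,d\sigma}{(|z|^2+(t+\sigma)^2)^{(n+2)/2}},$$
$$\omega(\sigma)=\frac{n(n-2)^2}4\left(\frac{(\sigma+1)^2}{n-2}-\frac{\sigma+1}{n-1}\right).$$

**Lemma 5.** *We have $\gamma(0)=0$, $\nabla_z\gamma(0)=0$, $|\nabla^k\gamma|\le C_k|\pi|\langle y\rangle^{3-n-k}$, and*
$$-\Delta\gamma=\operatorname{div}(A_1\nabla U)\ \text{ in }\mathbb R^n_+,\qquad \partial_t\gamma+nD^{-1}\gamma=0\ \text{ on }t=0.\tag{7}$$

*Proof.* The normalization and the bounds follow directly from the formulas.

If $P$ is a homogeneous harmonic polynomial of degree $k$ in $(z,1+t)$, then $-\Delta(PD^{-n/2})=2n(k-1)PD^{-n/2-1}$. Writing $t-1=(1+t)-2$ gives
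$$-\Delta\gamma_0=2n(n-2)\,t\,\pi(z,z)D^{-n/2-1}=\operatorname{div}(A_1\nabla U).$$
On $t=0$, put $F=\frac{n-2}2\pi(z,z)D^{-n/2}$. There
$$\gamma_0=-F,\qquad (\partial_t+nD^{-1})\gamma_0=F.\tag{8}$$

The function $\psi$ is harmonic, being a superposition of second derivatives of fundamental solutions. Write $\psi=\pi(z,z)\psi_1$ and $E_\sigma=(|z|^2+\sigma^2)^{-(n+2)/2}$. On $t=0$, integration by parts gives
$$-\partial_t\psi_1=\omega(1)E_1+\int_1^\infty\omega'E_\sigma\,d\sigma.$$
Multiply by $D=(|z|^2+\sigma^2)-(\sigma^2-1)$ and integrate by parts again:
$$\begin{aligned}-D\partial_t\psi_1-n\psi_1&=\int_1^\infty(\sigma-1)\big(n\omega-(\sigma+1)\omega'\big)E_\sigma\,d\sigma\\&=\frac{n(n-2)^2}4\int_1^\infty\sigma(\sigma^2-1)E_\sigma\,d\sigma=\frac{n-2}2D^{1-n/2}.\end{aligned}$$
Thus $(\partial_t+nD^{-1})\psi=-F$, which together with (8) proves (7). ∎

**Lemma 6.** *Let $e=A_2\nabla U\cdot\nabla U+A_1\nabla U\cdot\nabla\gamma+V_0U^2$. Then $|e|\le C\langle y\rangle^{4-2n}$ and, for $R\ge2$,*
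$$\int_{B_R}e=m\,\ell(1/R)\,\Phi(q)+O(R^{4-n}).$$

*Proof.* Write $\ell=\ell(1/R)$, and write $\simeq$ for equality up to $O(R^{4-n})$. In particular $1\simeq(n-4)\ell$, also when $n=4$. All the volume integrands below are $O(\langle y\rangle^{4-2n})$, so $B_R$ may be replaced by the slab $0\le t\le R$.

Let $I_k=\int_{\mathbb R^{n-1}}(1+|z|^2)^{-k}dz$. Integration by parts gives
$$I_{n-2}=m,\qquad I_{n-1}=2I_n=\frac{(n-3)m}{2(n-2)},\qquad \int_{\mathbb R^{n-1}}\frac{\pi(z,z)^2\,dz}{(1+|z|^2)^k}=\frac{|\pi|^2I_{k-2}}{2(k-1)(k-2)}.$$
We also have
$$\int_0^R\frac{t^2\,dt}{(1+t)^{n-1}}\simeq\frac{2\ell}{(n-2)(n-3)},\qquad \int_0^R\frac{t(t-1)\,dt}{(1+t)^{n-1}}\simeq\frac{(6-n)\ell}{(n-2)(n-3)}.$$
By the symmetries of $\bar R$ and by oddness, only the $t^2$ term of $A_2$ contributes. Therefore
$$\int_{B_R}U^2\simeq m\ell,\qquad \int_{B_R}A_2\nabla U\cdot\nabla U=\frac{2|\pi|^2}{n-1}\int_{B_R}t^2|\nabla_zU|^2\simeq\frac{m\ell|\pi|^2}{n-1},$$
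$$\int_{B_R}\gamma_0(-\Delta\gamma_0)=n(n-2)^2\int_{B_R}t(t-1)\pi(z,z)^2D^{-n-1}\simeq\frac{6-n}{4(n-1)}\,m\ell|\pi|^2 .$$
Integration by parts, and Green's identity with the boundary conditions for $\gamma_0$ and $\psi$, give
$$\int_{B_R}A_1\nabla U\cdot\nabla\gamma\simeq-\int_{B_R}(\gamma_0+\psi)(-\Delta\gamma_0),\qquad \int_{B_R}\psi(-\Delta\gamma_0)\simeq\int_{\Sigma_R}(\psi F-F^2).$$
Since $\frac1{n-1}-c_n-\frac{6-n}{4(n-1)}=0$, we obtain
$$\int_{B_R}e\simeq m\ell\,a(q)-\int_{\Sigma_R}\psi F+\int_{\Sigma_R}F^2,\qquad \int_{\Sigma_R}F^2\simeq\frac{(n-2)(n-4)}{8(n-1)}m\ell|\pi|^2.\tag{9}$$

It remains to compute $\int\psi F$. In polar coordinates, $N(\sigma,\sigma'):=\int\pi(z,z)^2E_\sigma E_{\sigma'}\,dz$ is a constant multiple of
$$\int_0^\infty\big((r-\sigma\sigma'/r)^2+(\sigma+\sigma')^2\big)^{-\frac{n+2}2}dr=\int_0^\infty\big(x^2+(\sigma+\sigma')^2\big)^{-\frac{n+2}2}dx .$$
For this equality, average the left side with its image under $r\mapsto\sigma\sigma'/r$, and set $x=r-\sigma\sigma'/r$. Hence
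$$N(\sigma,\sigma')=N_0\Big(\frac2{\sigma+\sigma'}\Big)^{n+1},\qquad N_0=N(1,1)=\frac{(n-3)m|\pi|^2}{8n(n+1)(n-2)}.$$

As an integral in $(z,\sigma)$, $\int\psi F$ has integrand $O(\langle z\rangle^{4-n}(|z|+\sigma)^{-n})$. So the truncation $|z|\le R$ may be replaced by $\sigma\le 2R-1$, with error $O(R^{4-n})$. On $t=0$ we have $D^{-n/2}=n\int_1^\infty\sigma'E_{\sigma'}\,d\sigma'$. With $x=(\sigma+1)/2$, this gives
$$\begin{aligned}\int_{\Sigma_R}\psi F&\simeq\frac{n(n-2)}2\int_1^{2R-1}\omega(\sigma)\int_1^\infty\sigma'N(\sigma,\sigma')\,d\sigma'\,d\sigma\\
&=n(n-2)^3N_0\int_1^R\Big(\frac{2x^2}{n-2}-\frac x{n-1}\Big)\Big(x^{-n}+\frac{2x^{1-n}}{n-1}\Big)dx\\
&\simeq n(n-2)^3N_0\,\frac{n(n^2-2n-5)\,\ell}{(n-1)^2(n-2)(n-3)}\\
&=\frac{n(n-2)(n^2-2n-5)}{8(n-1)^2(n+1)}\,m\ell|\pi|^2.\end{aligned}$$
Insert this in (9) and use $n(n^2-2n-5)-(n-4)(n^2-1)=2(n^2-2n-2)$. ∎

## 4. Proof of Theorem 1

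We pass to subsequences freely and usually omit the index $i$. Constants are independent of $i$.

By (F1), a bound for $u$ on $\partial M$ implies a bound on $M$. Hence $u(q)\to\infty$ and $\delta\to0$. In the coordinates of Section 2 for $(g_i,q_i)$, put $v(y)=\tilde u(\delta y)/u(q)$. Then
$$-\operatorname{div}(A^\delta\nabla v)+\delta^2V^\delta v=0\ \text{ in }B_{r_0/\delta},\qquad -\partial_tv+\delta b_q^\delta v=\Theta^\delta v^p\ \text{ on }\Sigma_{r_0/\delta}.\tag{10}$$
Since $q$ is a global maximum point on the boundary,
$$v(0)=1,\qquad\nabla_zv(0)=0,\qquad v\le C\ \text{ on }\Sigma_{r_0/\delta}.\tag{11}$$
By (F1), elliptic estimates and (F2), we get $\tau\to0$ and $v\to U$ in $C^1_{\rm loc}(\mathbb R^n_+)$.

Suppose that (3) fails. Put $\ell=\ell(\delta)$ and $\lambda=\delta b_i(q_i)$. Since $\Phi$ is bounded, along a subsequence
$$\tfrac12\lambda+\delta^2\ell\,\Phi(q)\le-c\,(|\lambda|+\delta^2\ell)\tag{12}$$
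for some $c>0$. The function $\Phi$ formed with $(g_i,a_i)$ differs from the limiting one by $o(1)$, so we need not distinguish them.

### Step 1. A maximal radius

Let $\bar R=\delta^{-1}|\log\delta|^{-1/4}$, so that $\bar R^{2-n}=o(\delta^2\ell)$. Let $R$ be the largest number in $(0,\bar R]$ such that
$$v\le2U\quad\text{on }\overline{B_R}.\tag{13}$$
Then $R\to\infty$ and $r:=\delta R\to0$. Elliptic estimates on dyadic annuli give $|\nabla v|\le C\langle y\rangle^{1-n}$ on $B_{3R/4}$. Put
$$W=U+\delta\gamma,\qquad w=v-W,\qquad \mu=|\lambda|+\delta^2\ell+\tau+R^{2-n}.$$
On $B_R$ we have $|\delta\gamma|\le CrU$.

### Step 2. The error estimate

We claim that
$$|w|+\langle y\rangle|\nabla w|\le C\mu\quad\text{on }B_{R/2}.\tag{14}$$
By (10), $-\operatorname{div}(A^\delta\nabla w)=f_1$ in $B_R$ and $-\partial_tw=kw+f_2$ on $\Sigma_R$, where
$$f_1=\operatorname{div}(A^\delta\nabla W)-\delta^2V^\delta v,\qquad f_2=\Theta^\delta W^p+\partial_tW-\delta b_q^\delta v,$$
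$$k=p\,\Theta^\delta\int_0^1((1-s)W+sv)^{p-1}ds .$$
We have $k\to nD^{-1}$ locally uniformly. By (5), (7) and (13),
$$|f_1|\le C\delta^2\langle y\rangle^{2-n},\qquad |f_2|\le C\big(|\lambda|+\tau+\delta^2\langle z\rangle\big)\langle z\rangle^{2-n},\qquad |k|\le C\langle z\rangle^{-3/2}.\tag{15}$$
The last two bounds also hold on $\Sigma_{3R/4}$ for $\langle z\rangle|\nabla f_2|$ and $\langle z\rangle|\nabla k|$, respectively. On $S_R$ we have $|w|\le CR^{2-n}$.

Reflect evenly across $t=0$. The Dirichlet Green function of the reflected operator $-\operatorname{div}(A^\delta\nabla\,\cdot)$ is at most $C|x-y|^{2-n}$ by [14]. Together with the maximum principle, this gives
$$\begin{aligned}|w(y)|&\le CR^{2-n}+C\int_{B_R}\frac{|f_1(x)|\,dx}{|x-y|^{n-2}}+C\int_{\Sigma_R}\frac{|kw|+|f_2|}{|z-y|^{n-2}}\,dz\\&\le C\mu+C\langle y\rangle^{-1/2}\|w\|_{L^\infty(B_R)}.\end{aligned}\tag{16}$$

Suppose that $\|w\|_\infty/\mu\to\infty$. By (16), $|w|$ attains its maximum in a fixed bounded set. Thus $w/\|w\|_\infty$ converges in $C^1_{\rm loc}$ to a nonzero solution of the linearized problem that is $O(\langle y\rangle^{-1/2})$. By (11) and Lemma 5, its value and tangential gradient vanish at $0$. By (F3) it is then zero, a contradiction.

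So $\|w\|_\infty\le C\mu$. The gradient bound in (14) follows from (15) and rescaled $C^1$ estimates on dyadic annuli, because $n\ge4$.

### Step 3. The Pohozaev identity

Let $T=R/2$ and $A'=y\cdot\nabla A^\delta$. Test (10) with $\mathcal Dv$ on $B_T$, and use
$$A^\delta\nabla v\cdot\nabla\mathcal Dv=\tfrac12\operatorname{div}\big((A^\delta\nabla v\cdot\nabla v)\,y\big)-\tfrac12A'\nabla v\cdot\nabla v .$$
This gives
$$P:=\int_{S_T}\Big(\big(A^\delta\nabla v\cdot\tfrac y{|y|}\big)\mathcal Dv-\tfrac T2A^\delta\nabla v\cdot\nabla v\Big)=P_1+P_2+P_3,$$
where
$$P_1=\int_{B_T}\big(-\tfrac12A'\nabla v\cdot\nabla v+\delta^2V^\delta v\,\mathcal Dv\big),$$
$$P_2=\delta\int_{\Sigma_T}(\rho b_q)^\delta v\,\mathcal Dv,\qquad P_3=-\int_{\Sigma_T}(\rho\Theta)^\delta v^p\,\mathcal Dv .$$

*The term $P_1$.* By (14), replacing $v$ by $W$ changes $P_1$ by at most
$$C\mu\int_{B_T}\big(\delta\langle y\rangle^{1-n}+\delta^2\langle y\rangle^{2-n}\big)\le C(r+r^2)\mu=o(\mu).$$
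On $B_T$ we have $A'=\delta A_1+2\delta^2A_2+O(r\delta^2|y|^2)$. By equicontinuity, $V^\delta=V_0+o(1)$ there. Moreover,
$$\int_{B_T}A_1\nabla U\cdot\nabla U=0,\qquad \int_{B_T}U\,\mathcal DU=-\int_{B_T}U^2+O(R^{4-n}),$$
the first because $\pi$ is trace-free. Since $\delta^2R^{4-n}=r^2R^{2-n}=o(\mu)$, Lemma 6 gives
$$P_1=-\delta^2\int_{B_T}e+o(\mu)=-m\,\delta^2\ell\,\Phi(q)+o(\mu).$$
For $n=4$ we also used $\delta^2|\ell(1/T)-\ell(\delta)|=R^{-2}r^2|\log(r/2)|=o(\mu)$.

*The term $P_2$.* Since $b_i\to b$ in $C^1$,
$$\delta(\rho b_q)^\delta(z)=\lambda+\delta^2\nabla b_q(0)\cdot z+o(\delta^2|z|)\quad\text{on }\Sigma_T .$$
By dominated convergence, $\int_{\Sigma_T}v\,\mathcal Dv\to\int_{\partial\mathbb R^n_+}U\,\mathcal DU=-m/2$. The remainder $o(\delta^2|z|)$ contributes $o(\delta^2\ell)$. The linear term integrates to zero against $U\,\mathcal DU$, so by (14) its contribution is at most
$$C\delta^2\int_{\Sigma_T}\langle z\rangle^{3-n}\big(\mu+r\langle z\rangle^{2-n}\big)\le Cr^2\mu+Cr\delta^2\ell .$$
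Hence $P_2=-\frac m2\lambda+o(\mu)$.

*The term $P_3$.* Put $\varpi=(\rho\Theta)^\delta$. Integration by parts gives
$$P_3=\frac{(n-2)\tau}{2(p+1)}\int_{\Sigma_T}\varpi v^{p+1}+\frac1{p+1}\int_{\Sigma_T}(z\cdot\nabla\varpi)v^{p+1}-\frac T{p+1}\int_{\partial\Sigma_T}\varpi v^{p+1}.$$
For large $i$ we have $v^{p+1}\le C\langle z\rangle^{5/2-2n}$ and $|z\cdot\nabla\varpi|\le C(r\delta^2|z|^2+\tau r^2)$. The last two terms are therefore $O(r\delta^2+\tau r^2+R^{3/2-n})=o(\mu)$. So $P_3\ge c\tau-o(\mu)$.

Adding the three estimates and using (12), we obtain
$$P\ge c\,(|\lambda|+\delta^2\ell+\tau)-o(R^{2-n}).\tag{17}$$
On the other hand, $|P|\le CR^{2-n}$ by Step 1. Thus $\delta^2\ell\le CR^{2-n}$, which forces $R<\bar R$. By the maximality of $R$, there is a point $y^*$ with
$$|y^*|=R,\qquad v(y^*)=2U(y^*).\tag{18}$$

### Step 4. There is no further mass at scale $R$

Put $G_i(x)=R^{n-2}v(Rx)$. Its domain $B_{r_0/r}$ exhausts $\mathbb R^n_+$, and
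$$-\operatorname{div}(A^r\nabla G_i)+r^2V^rG_i=0,\qquad \rho^r(-\partial_tG_i+rb_q^rG_i)=\Lambda_i:=(\rho\Theta)^rR^{n-1}v(Rz)^p.\tag{19}$$
We view $\Lambda_i$ as a positive measure on the flat boundary. By (13) and dominated convergence, its restriction to $\Sigma_{1/2}$ converges to a point mass at $0$ of size
$$m_0=(n-2)\int_{\partial\mathbb R^n_+}U^{p_*}=(n-2)|S_1|.$$
The second equality follows by computing the flux of $U$ at infinity.

On $B_1$ we have $G_i\le2|x|^{2-n}$. So $G_i$ converges in $C^1_{\rm loc}(B_1\setminus\{0\})$, up to the flat boundary, to a nonnegative harmonic function $G$ with zero Neumann data. By (19), its inward flux through $S_{1/2}$ is $m_0$. Reflection and Bôcher's theorem give
$$G=|x|^{2-n}+H,$$
where $H$ is harmonic in $B_1$ with zero Neumann data.

The flat Pohozaev integral of $G$ over $S_s$ is independent of $s$. Evaluating it as $s\to0$ gives
$$R^{n-2}P\to-\tfrac12(n-2)^2|S_1|\,H(0).$$
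By (17), $H(0)\le0$.

We now bound $H$ from below. Let $\Lambda_i'$ be the restriction of $\Lambda_i$ to $\{\frac12\le|z|\le4\}$, divided by its mass if that mass exceeds $1$. Let $\Lambda'$ be a weak limit of these measures.

Fix $L>5$ and a smooth function $\varphi\ge0$ compactly supported in the interior of $B_1$. For large $i$, the linear problem in (19) is coercive on functions in $H^1(B_L)$ that vanish on $S_L$. Let $\zeta_i\ge0$ be its solution with interior source $\varphi$ and zero boundary source. Let $G_i'$ be its solution with zero interior source and boundary source $\Lambda_i$. Both vanish on $S_L$.

Since $G_i>0$, the weak maximum principle gives $G_i\ge G_i'$. By symmetry of the bilinear form,
$$\int\varphi G_i\ge\int\varphi G_i'=\int_{\Sigma_L}\zeta_i\,d\Lambda_i\ge\int_{\Sigma_{1/2}}\zeta_i\,d\Lambda_i+\int\zeta_i\,d\Lambda_i' .$$
As $i\to\infty$, $\zeta_i$ converges uniformly on $\overline{B_4}$ to the solution of the corresponding flat problem. As $L\to\infty$, the boundary values of that solution increase to $m_0^{-1}\int|x-z|^{2-n}\varphi(x)\,dx$. Since $\varphi$ is arbitrary,
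$$H(x)\ge m_0^{-1}\int|x-z|^{2-n}\,d\Lambda'(z)\ge0\quad\text{in }B_1 .$$
Together with $H(0)\le0$, this gives $H\equiv0$ and $\Lambda'=0$. In particular,
$$\int_{\mathcal A}v^p\,dz\to0,\qquad\text{where }\mathcal A=\{R/2\le|z|\le4R\}.\tag{20}$$

### Step 5. The contradiction

Let $d(z)=\operatorname{dist}(z,\partial\mathcal A)$. We claim that $d\,v^{p-1}\le C$ on $\mathcal A$.

Otherwise, let $z_*$ be a maximum point of this function and put $s=v(z_*)^{1-p}$. Then $s=o(d(z_*))$, so $v^{p-1}\le2/s$ on $\{|z-z_*|\le2s\}$. Also $s\delta\le Cr\to0$. Thus (F1) applies at scale $s$ and gives $v\ge c\,v(z_*)$ on $\{|z-z_*|\le s\}$. Hence
$$\int_{\mathcal A}v^p\ge c\,v(z_*)^{\,p-(n-1)(p-1)}.$$
The exponent tends to $-1$, and $v(z_*)\le C$ by (11). So the right side is bounded below by a positive constant. This contradicts (20) and proves the claim.

By the claim, $Rv(Rz)^{p-1}$ is bounded for $\frac34\le|z|\le3$. So on that half-annulus $G_i$ solves a linear Robin problem with bounded coefficients. By (F1) and the Hölder estimate, $G_i$ converges uniformly in a neighbourhood of $\overline{S_1}$. The limit equals $|x|^{2-n}$ for $|x|<1$, so $G_i\to1$ uniformly on $\overline{S_1}$.

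However, (18) gives $G_i(y^*/R)\to2$. This contradiction proves Theorem 1. ∎

## 5. Construction of blowing-up solutions

In this section $p=p_*\le2$.

**Proposition 7.** *Let $a,b_0,\beta$ be smooth, with $(a,b_0)$ coercive. Let $K\subset\partial M$ be a compact connected domain with smooth, possibly empty, boundary. Assume that*

* *$b_0=0$ near $K$;*
* *$\beta\Phi<0$ on $K$;*
* *the function $\Psi=|\Phi|/\beta^2$ satisfies $\Psi<\max_K\Psi$ on $\partial K$.*

*Then, for all small $\varepsilon>0$, problem (1) with $b=b_0+\varepsilon\beta$ has a solution $u_\varepsilon$. Moreover, there are $q_\varepsilon\in K$ with $\Psi(q_\varepsilon)\to\max_K\Psi$ and*
$$\max_{\partial M}u_\varepsilon\ge(1-o(1))\left(\frac{2\ell(\varepsilon)|\Phi(q_\varepsilon)|}{\varepsilon|\beta(q_\varepsilon)|}\right)^{\frac{n-2}2}.\tag{21}$$

*Proof.* Give $H^1(M)$ the inner product $Q_{a,b_0}$, and define
$$J(u)=\tfrac12Q_{a,b_0+\varepsilon\beta}(u)-\frac{n-2}{p+1}\int_{\partial M}u_+^{p+1}.$$
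This functional is $C^2$, with Hölder continuous second derivative. For small $\varepsilon$, its nonzero critical points are nonnegative by coercivity, smooth by [2], and positive by the maximum principle and Hopf's lemma.

For $q\in K$, define in the coordinates of Section 2
$$\mathcal Tf=\phi_q\,\chi(x)\,\delta^{-\frac{n-2}2}f(x/\delta),\qquad W=\mathcal T(U+\delta\gamma),\qquad \mathcal Z=\operatorname{span}\{\mathcal TZ_j:0\le j<n\}.$$
Here $\chi$ is a fixed radial cutoff, equal to $1$ on $B_{r_1}$ and supported in $B_{2r_1}$. We take $r_1$ so small that $b_0=0$ and, for small $\delta$, $|\delta\gamma|\le U/2$ on the support. Both $W$ and $\mathcal Z$ are independent of the orthonormal frame at $q$ and depend smoothly on $(\delta,q)$.

We take $\delta$ between two fixed positive multiples of $\varepsilon/\ell(\varepsilon)$. Then $\ell:=\ell(\delta)=(1+o(1))\ell(\varepsilon)$, and $\varepsilon$ is comparable to $\delta\ell$. A dot denotes $\delta\partial_\delta$ at fixed $\varepsilon$ and $q$. Note that $|\dot W|\le CW$.

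Put $\eta=\delta$ if $n=4$, and $\eta=\delta^{3/2}$ if $n\ge5$. In both cases $\eta^2=o(\delta^2\ell)$.

**Step 1. The residual.** In the variable $y=x/\delta$, the residuals of $W$ are supported in $|y|\le2r_1/\delta$. By (5) and (7), they are $O(\delta^2\langle y\rangle^{2-n})$ in the interior and $O((\delta^2+\varepsilon\delta)\langle z\rangle^{2-n})$ on the boundary. These bounds include the cutoff terms.

By the derivative bounds in Lemma 5, the same bounds hold after applying $\delta\partial_\delta$ at fixed $x$. Take the $L^{2n/(n+2)}$ norm in the interior and the $L^{2(n-1)/n}$ norm on the boundary. The Sobolev and trace inequalities then give
$$\|J'(W)\|+\|J''(W)\dot W\|\le C\eta.\tag{22}$$

**Step 2. The energy.** Let $J_0=\frac12\int_{\mathbb R^n_+}|\nabla U|^2-\frac{n-2}{p+1}\int_{\partial\mathbb R^n_+}U^{p+1}$ and $R=r_1/\delta$. The term of $J(W)$ containing $\varepsilon$ equals
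$$\tfrac12\varepsilon\delta\,\big(m\beta(q)+O(\delta|\log\delta|)\big).$$

In the other terms, the region $|y|>R$ contributes $O(\delta^{n-2})$. On $B_R$ we expand in $\delta$, using (5). The term of order zero is $J_0+O(\delta^{n-2})$. The terms of order one vanish, since each integrand is $\pi(z,z)$ times a function of $(|z|,t)$. The term of order two is
$$\frac{\delta^2}2\left(\int_{B_R}\big(e+A_1\nabla U\cdot\nabla\gamma+|\nabla\gamma|^2\big)-n\int_{\Sigma_R}D^{-1}\gamma^2\right)=\frac{\delta^2}2\int_{B_R}e+O(\delta^{n-2}),$$
by testing (7) with $\gamma$. The remaining integrands are $O(\delta^3\langle y\rangle^{5-2n})$, and they contribute $O(\delta^{n-2}+\delta^3|\log\delta|)$. All these errors are $o(\delta^2\ell)$.

The errors obey the same bounds after applying $\delta\partial_\delta$. Indeed, they consist of tails, integrals over $S_R$, and integrals of Taylor remainders in $\delta y$ and $\delta\gamma/U$ or of explicit powers of $\delta$. The derivative bounds on $U$ and $\gamma$ apply to each of these. Also $\delta\partial_\delta\int_{B_R}e=O(\delta^{n-4})=o(\ell)$. Lemma 6 now gives, uniformly in $q\in K$,
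$$\begin{aligned}J(W)&=J_0+\tfrac m2\big(\varepsilon\delta\beta(q)+\delta^2\ell\,\Phi(q)\big)+o(\delta^2\ell),\\ J'(W)\dot W&=\tfrac m2\big(\varepsilon\delta\beta(q)+2\delta^2\ell\,\Phi(q)\big)+o(\delta^2\ell).\end{aligned}\tag{23}$$

**Step 3. Reduction.** We first show that the restriction of the form $J''(W)$ to $\mathcal Z^\perp$ is uniformly invertible for small $\varepsilon$. Otherwise there are unit vectors $\xi_i\in\mathcal Z^\perp$ with $J''(W)\xi_i\to0$ on $\mathcal Z^\perp$. Since $J''(W)\mathcal TZ_j\to0$, we have $J''(W)\xi_i\to0$ on the whole space.

The rescaled functions $\xi_i$ converge weakly to an $\dot H^1$ solution of the linearized problem that is orthogonal to every $Z_j$. By (F3) this limit is zero. Since $U^{p-1}\in L^{n-1}(\partial\mathbb R^n_+)$, it follows that $\int_{\partial M}W^{p-1}\xi_i^2\to0$. Then $J''(W)[\xi_i,\xi_i]\to1$, a contradiction.

The contraction principle, the implicit function theorem and (22) now give a $C^1$ map $(\delta,q)\mapsto\xi\in\mathcal Z^\perp$ such that
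$$\nabla J(W+\xi)\in\mathcal Z,\qquad \|\xi\|+\|\nabla J(W+\xi)\|\le C\eta.$$
Put $\mathcal E(\delta,q)=J(W+\xi)$.

In a local orthonormal frame, $\dot W=-\mathcal TZ_0+o(1)$ and $\delta\partial_{q_j}W=-\mathcal TZ_j+o(1)$ in $H^1$. The Gram matrix of the $\mathcal TZ_j$ has an invertible limit, and their derivatives under $\delta\partial_\delta$ and $\delta\partial_{q_k}$ are bounded in $H^1$. Differentiating $\langle\xi,\mathcal TZ_j\rangle=0$ shows that the projections of $\dot\xi$ and $\delta\partial_{q_k}\xi$ onto $\mathcal Z$ are $O(\eta)$. Hence the projections of the parameter derivatives of $W+\xi$ span $\mathcal Z$. Every critical point of $\mathcal E$ therefore gives a critical point $W+\xi$ of $J$.

The same bounds give $J'(W+\xi)\dot\xi=O(\eta^2)$. Since $1<p\le2$ and $|\dot W|\le CW$,
$$\big|(W+\xi)_+^p-W^p-pW^{p-1}\xi\big|\,|\dot W|\le CW^{p-1}\xi^2 .$$
Together with (22), these estimates yield
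$$\mathcal E=J(W)+O(\eta^2),\qquad \dot{\mathcal E}=J'(W)\dot W+O(\eta^2).\tag{24}$$

**Step 4. A saddle point.** The sign of $\Phi$ is constant on $K$. For $\frac12\le s\le\frac32$, put
$$\delta=s\,\frac{\varepsilon|\beta(q)|}{2\ell(\varepsilon)|\Phi(q)|},\qquad \mathcal F_\varepsilon(s,q)=\operatorname{sign}(\Phi)\,\frac{8\ell(\varepsilon)}{m\varepsilon^2}\big(\mathcal E(\delta,q)-J_0\big).$$
By (23) and (24), uniformly,
$$\mathcal F_\varepsilon\to\mathcal F:=\frac{s^2-2s}{\Psi(q)},\qquad \partial_s\mathcal F_\varepsilon\to\partial_s\mathcal F .$$

Let $q_*$ be a maximum point of $\Psi$ on $K$, and let $c_*=-1/\Psi(q_*)$. Then
$$\mathcal F(1,q)\le c_*\le\mathcal F(s,q_*)\quad\text{for all }s,q .$$
Choose $\theta\in(0,\frac12)$ so small that $\mathcal F<c_*$ on $\mathcal I\times\partial K$, where $\mathcal I=[1-\theta,1+\theta]$. Take any $\vartheta>0$ such that $\mathcal F<c_*-3\vartheta$ there.

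We claim that, for small $\varepsilon$, the function $\mathcal F_\varepsilon$ has a critical point in
$$Y=\{(s,q)\in\mathcal I\times K:|\mathcal F_\varepsilon-c_*|\le2\vartheta\}.$$
This set does not meet $\mathcal I\times\partial K$, and $\pm\partial_s\mathcal F_\varepsilon>0$ at $s=1\pm\theta$. If the claim fails, a partition of unity gives a smooth vector field $X$ on $\mathcal I\times K$, supported in $Y$, such that

* $d\mathcal F_\varepsilon(X)\le0$, with strict inequality where $|\mathcal F_\varepsilon-c_*|\le\vartheta$;
* $X$ is a nonnegative multiple of $\mp\partial_s$ at $s=1\pm\theta$.

Its forward flow preserves $\mathcal I\times K$ and fixes $\mathcal I\times\partial K$. In finite time it carries $\{1\}\times K$ into $\{\mathcal F_\varepsilon\le c_*-\vartheta\}$, a set disjoint from $\mathcal I\times\{q_*\}$. Projecting onto $K$, we get a map $K\to K$ that omits the interior point $q_*$ and is homotopic to the identity relative to $\partial K$. This is impossible, because its degree modulo $2$ is one. The claim follows.

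Let $\vartheta\to0$ slowly as $\varepsilon\to0$. We obtain critical points $(s_\varepsilon,q_\varepsilon)$ with $\mathcal F(s_\varepsilon,q_\varepsilon)\to c_*$ and $\partial_s\mathcal F(s_\varepsilon,q_\varepsilon)\to0$. Hence $s_\varepsilon\to1$ and $\Psi(q_\varepsilon)\to\max_K\Psi$.

The corresponding function $u_\varepsilon=W+\xi$ solves (1). Since $\|\xi\|\to0$, its rescaled trace converges to that of $U$ in $L^{p+1}_{\rm loc}$. As $U(0)=1$, we get $\max_{\partial M}u_\varepsilon\ge(1-o(1))\delta^{-(n-2)/2}$, which is (21). ∎

## 6. Proofs of the remaining results

**Proof of Theorem 2.** Suppose that $b_i\le0$ and that the solutions $u_i$ are unbounded. Apply Theorem 1 along a subsequence with $q_i\to q$. Since $b_i\le0$, inequality (3) gives
$$\Phi(q)\ge0,\qquad |b_i(q_i)|\le C\delta_i\ell(\delta_i)\to0 .$$
So $b(q)=0$ and (4) fails. This proves sufficiency.

Conversely, suppose that $(a,b)$ is coercive, $b(q)=0$ and $\Phi(q)\ge0$. Since $b\le0$, we have $db(q)=0$. Cutting $b$ off in a small ball about $q$ therefore changes it arbitrarily little in $C^1$. After mollification, we obtain a smooth $b_0\le0$ that vanishes near $q$ and is arbitrarily $C^1$-close to $b$.

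Choose a smooth $a'$ arbitrarily $C^0$-close to $a$, with $a'(q)>a(q)$. Then $(a',b_0)$ is coercive. Let $K$ be a small closed ball about $q$ such that $\Phi'=a'-\kappa_n|\pi|^2>0$ on $K$ and $b_0=0$ near $K$. Choose a smooth $\beta<0$ such that $\Phi'/\beta^2$ is larger at $q$ than anywhere on $\partial K$.

Proposition 7 gives solutions for $(a',b_0+\varepsilon\beta)$ that are unbounded as $\varepsilon\to0$. Since $b_0+\varepsilon\beta\le0$, a diagonal sequence shows that $(g,a,b)$ is not stable. ∎

**Proof of Theorem 4.** On the nonempty open set $\Omega=\{\beta\Phi<0\}$, the function $\Psi=|\Phi|/\beta^2$ is smooth and positive, and it tends to zero at $\partial\Omega$. Choose a regular value $t_0\in(0,\max_\Omega\Psi)$. Let $K$ be a component of $\{q\in\Omega:\Psi(q)\ge t_0\}$ that contains a maximum point. Proposition 7 with $b_0=0$ proves part 1.

Estimate (21) gives the lower bounds in part 2. For $\beta\equiv-1$, note that $\Psi=\Phi$ on $\Omega$.

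For the upper bounds, $\mathcal M(\varepsilon)$ is finite by Theorem 2, since $b<0$. Given $\varepsilon_i\to0$, choose solutions with $\max_{\partial M}u_i=(1+o(1))\mathcal M(\varepsilon_i)$. These tend to infinity by part 1, and Theorem 1 gives
$$\delta_i\ell(\delta_i)\ge(1-o(1))\,\frac{\varepsilon_i\min|\beta|}{2\max\Phi}.$$
The function $\delta\ell(\delta)$ is increasing near $0$. For fixed $c>0$, its value at $\delta=c\varepsilon/\ell(\varepsilon)$ is $(c+o(1))\varepsilon$. Therefore
$$\delta_i\ge(1-o(1))\,\frac{\varepsilon_i\min|\beta|}{2\ell(\varepsilon_i)\max\Phi}.$$
Since $\max_{\partial M}u_i=\delta_i^{-(n-2)/2}$, this is the required upper bound. ∎

**Proof of Corollary 3.** Condition (4) holds at every parameter outside $\mathcal L$. Theorem 2 gives a uniform upper bound on compact sets of such parameters, and elliptic estimates give the $C^{2,\theta}$ bound. Under uniform coercivity,
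$$c\int_{\partial M}u^2\le Q_{a,b}(u)=(n-2)\int_{\partial M}u^{p_*+1}.$$
So $\max_{\partial M}u\ge c'>0$, and (F1) gives the uniform lower bound.

If $\varepsilon_1>\varepsilon_*$, then $\Phi>0$ somewhere. When $(\varepsilon_1\alpha,0)$ is coercive, Theorem 4 gives blow-up as $\varepsilon_2\to0$. The endpoint $\varepsilon_1=\varepsilon_*$ follows because coercivity is an open condition. ∎
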